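\documentclass[reqno,tbtags,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Slit tori and infinitely generated homology of Torelli groups}
\author{Claude}
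\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K20 (Primary); 32G15, 32G20, 20J05 (Secondary)}
\keywords{Torelli group, homology of groups, period mapping, translation surface, Johnson homomorphism}

\begin{document}

\begin{abstract}
A theorem of Gaifullin says that the integral homology group $\HH_k(\I_g)$ of the genus~$g$ Torelli group has a free abelian subgroup of infinite rank whenever $g\ge 3$ and $2g-3\le k\le 3g-6$. We give a short proof that treats all these degrees at once. It also covers the degree $k=3g-5$, due to Bestvina, Bux, and Margalit, and gives the action of the hyperelliptic involution on the classes constructed. The classes come from the locus of products of elliptic curves in the Siegel half-space and from the Johnson homomorphism. They are detected by one explicit family of flat surfaces. The proof uses no complex of cycles, no spectral sequence, no bound on cohomological dimension, and no earlier result on infinite generation.
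\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface~$S_g$ of genus $g\ge 2$ and put $H=\HH_1(S_g)$. (Coefficients are integral unless we indicate otherwise.) The \textit{Torelli group}~$\I_g$ consists of the elements of the mapping class group~$\Mod(S_g)$ that induce the identity on~$H$. The quotient $\Mod(S_g)/\I_g$ is~$\Sp(2g,\Z)$, so the latter group acts on the homology of~$\I_g$.

Several of these homology groups are known to be infinitely generated. For $\HH_1(\I_2)$ this follows from the work of Mess~\cite{Mes92}, for $\HH_3(\I_3)$ it is due to Johnson and Millson (see~\cite{Mes92}), and for $\HH_4(\I_3)$ to Hain~\cite{Hai02}. Akita~\cite{Aki01} showed that some $\HH_k(\I_g)$ has infinite rank when $g\ge 7$. Bestvina, Bux, and Margalit~\cite{BBM10} settled the top degree $k=3g-5$ in every genus and asked about the degrees $2g-3\le k\le 3g-6$. Gaifullin~\cite{Gai18} answered their question. In the other direction, he has recently proved that $\HH_k(\I_g)$ is finitely generated for $k\le g-2$ and for $(g,k)=(3,2)$, see~\cite{Gai26a}, \cite{Gai26b}.

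Our aim is a short proof of the following statement, which combines the main theorem of~\cite{Gai18} (Theorem~1.1 there) with the top degree case from~\cite{BBM10}.

\begin{theorem}\label{theorem_main}
For $g\ge 2$ and $2g-3\le k\le 3g-5$, the group $\HH_k(\I_g)$ has a free abelian subgroup of infinite rank. In particular, it is not finitely generated.
\end{theorem}

The proof also recovers Theorem~1.8 of~\cite{Gai18}, which answered a question of Hain~\cite{Hai06} on the action of the hyperelliptic involution.

\begin{theorem}\label{theorem_pm}
The subgroup in Theorem~\ref{theorem_main} can be chosen so that the element $-1\in\Sp(2g,\Z)$ acts on it as multiplication by~$(-1)^{g+k+1}$.
\end{theorem}

The argument runs as follows. By Poincar\'e duality, the homology of~$\I_g$ is the compactly supported cohomology of the Torelli space~$\T_g$. We take the orientation class of the locus of diagonal matrices in the Siegel half-space, apply $g-1$ coboundary maps, and pull back to~$\T_g$. This gives a class~$\kappa$ of homological degree~$3g-5$. Multiplying it by up to $g-2$ components of the Johnson homomorphism, we reach every degree down to~$2g-3$. To detect these products, we glue $g$ flat tori in a chain along slits and obtain a proper map
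$$
f\colon\R^{3g-1}\times(\R/\Z)^{g-2}\to\T_g.
$$
The class~$\kappa$ pulls back to the orientation class of the first factor, and the Johnson classes pull back to a basis for~$\HH^1$ of the second. Hence the products have infinite order. Their translates by elements outside a subgroup of infinite index in~$\Sp(2g,\Z)$ pull back to zero, and linear independence follows.

\begin{remark}
The proof in~\cite{Gai18} compares the spectral sequence for the action of~$\I_g$ on the complex of cycles with auxiliary spectral sequences. For $k>2g-3$ it also relies on the top degree theorem and on the dimension estimates for stabilizers from~\cite{BBM10}. Beyond textbook topology and Teichm\"uller theory, we need three classical facts: the properness of the period mapping, the value of the Johnson homomorphism on a bounding pair map, and the Dirichlet principle (Facts~\ref{fact_proper}, \ref{fact_Johnson}, and~\ref{fact_Dirichlet}). We do not reprove the supplementary Theorem~1.2 of~\cite{Gai18}, according to which the classes in degree~$2g-3$ can be taken to be abelian cycles.
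\end{remark}

\begin{remark}
The idea of extracting homology classes from the locus of decomposable abelian varieties belongs to Mess and to Johnson and Millson. Hain~\cite{Hai06} rewrote their arguments in terms of compact supports, and for $g=2$ our class~$\kappa$ is the one that appears there. In~\cite{Hai02} he found classes in~$\HH_4(\I_3)$ attached to products of three elliptic curves. These arguments use the density of Jacobians in the Siegel half-space, which fails for $g\ge 4$; the family~$f$ takes its place. This family was suggested by~\cite{Gai18}: the curves~$\alpha_j^{\pm}$ of Section~\ref{section_tori} form, up to isotopy, a `type one $\alpha$-multicurve' of that paper, where classes are also indexed by splittings of~$H$. Connected sums along slits and their degeneration to nodal curves are standard in the theory of translation surfaces, see for instance~\cite{CDF15}.
\end{remark}

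In Section~\ref{section_classes} we define the classes, state that they are linearly independent (Theorem~\ref{theorem_explicit}), and deduce Theorems~\ref{theorem_main} and~\ref{theorem_pm}. Section~\ref{section_tori} describes the family of slit tori, and Section~\ref{section_proper} shows that it is proper. Theorem~\ref{theorem_explicit} is proved in Section~\ref{section_proof}.

\section{Construction of the homology classes}\label{section_classes}

Choose a symplectic basis $a_1,b_1,\ldots,a_g,b_g$ of~$H$ and put $U_j=\langle a_j,b_j\rangle$. The \textit{Torelli space}~$\T_g$ is the quotient of the Teichm\"uller space by~$\I_g$. Its points are smooth genus~$g$ curves with a \textit{framing}, that is, a symplectic identification of their first homology with~$H$. It is a $K(\I_g,1)$ and a complex manifold of dimension~$3g-3$ on which $\Sp(2g,\Z)$ acts holomorphically. So Poincar\'e duality gives an equivariant isomorphism
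\begin{equation}\label{eq_PD}
\HH_c^{3g-1+n}(\T_g)\cong\HH_{3g-5-n}(\I_g).
\end{equation}
Here $\HH_c^*$ is sheaf cohomology with compact supports, see~\cite[Chapter~II]{Bre97}. It is a module over~$\HH^*$ and is contravariant for proper maps. For a closed subset~$Z$ of a locally compact Hausdorff space~$Y$, there is a coboundary map
$$
\delta\colon\HH_c^m(Z)\to\HH_c^{m+1}(Y\setminus Z).
$$
It commutes with pullback along any proper map $Y'\to Y$, provided that the closed subset of~$Y'$ is taken to be the preimage of~$Z$.

\subsection{Splittings and the period mapping}
A point~$\Omega$ of the Siegel half-space~$\h_g$ defines a complex structure on $H\otimes\R$ that makes $(H\otimes\R)/H$ a principally polarized abelian variety. A \textit{splitting} is an unordered decomposition of~$H$ into a direct sum of nonzero subgroups that are pairwise orthogonal for the intersection form. We say that $\Omega$ \textit{respects} a splitting if each summand spans a complex subspace. For a given splitting this is a closed condition on~$\Omega$. We agree that every splitting refines itself. The next lemma is well known; the argument for its first assertion is Kneser's~\cite{Kne54}.

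\begin{lem}\label{lem_split}
Among the splittings respected by~$\Omega$ there is one, $\Sigma(\Omega)$, that refines all the others. For each splitting~$\Sigma$, the set of~$\Omega$ such that $\Sigma$ refines~$\Sigma(\Omega)$ is open.
\end{lem}

\begin{proof}
The complex structure and the intersection form define a Euclidean inner product for which the summands of any respected splitting are perpendicular. Consider the nonzero vectors of~$H$ that are not sums of two nonzero perpendicular vectors of~$H$. By induction on length they generate~$H$, and each of them lies in a single summand of any respected splitting. Hence the nonzero intersections of the summands of two respected splittings form a respected splitting. So we may take for~$\Sigma(\Omega)$ a respected splitting with the largest number of summands.

Let $\Omega_m\to\Omega$. The projections onto the summands of~$\Sigma(\Omega_m)$ are integer matrices. They are bounded, being orthogonal projections for a convergent sequence of inner products. So only finitely many splittings occur among the~$\Sigma(\Omega_m)$, and $\Omega$ respects those that occur infinitely often. Thus $\Sigma(\Omega)$ refines~$\Sigma(\Omega_m)$ for large~$m$, which gives the second assertion.
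\end{proof}

Let $\h_g^{\ind}$ be the open set of \textit{indecomposable} points, that is, those with $\Sigma(\Omega)=\{H\}$.

\begin{fact}\label{fact_proper}
The Jacobian of a smooth curve is indecomposable, and the $\Sp(2g,\Z)$-equivariant period mapping $\CP\colon\T_g\to\h_g^{\ind}$ is proper.
\end{fact}

Indeed, $\CP$ extends to a proper map from the space of framed stable curves of compact type to~$\h_g$. The extension takes a curve to the product of the Jacobians of its components, and the preimage of~$\h_g^{\ind}$ is exactly~$\T_g$. See \cite[Proposition~6 and its proof]{Hai02} and~\cite[Sections~2 and~4]{Hai06}.

\subsection{The class in degree $3g-5$}
For $0\le r\le g-1$, put
$$
\Sigma_r=\{U_1,\,\ldots,\,U_r,\,U_{r+1}\oplus\cdots\oplus U_g\},\qquad
Z_r=\{\Omega\in\h_g\mid\Sigma(\Omega)=\Sigma_r\}.
$$
Then $Z_0=\h_g^{\ind}$, and $Z_{g-1}=\h_1^g\approx\R^{2g}$ is the set of diagonal matrices. No splitting lies strictly between $\Sigma_{r-1}$ and~$\Sigma_r$. Hence $Z_{r-1}\cup Z_r$ is the intersection of the closed set where $\Omega$ respects~$\Sigma_{r-1}$ with the open set where $\Sigma_r$ refines~$\Sigma(\Omega)$. So it is locally compact, and $Z_r$ is closed in it. We get a chain of homomorphisms
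\begin{equation}\label{eq_kappa}
\HH_c^{2g}(Z_{g-1})\xrightarrow{\delta}\HH_c^{2g+1}(Z_{g-2})\xrightarrow{\delta}\cdots\xrightarrow{\delta}\HH_c^{3g-1}(Z_0)\xrightarrow{\CP^*}\HH_c^{3g-1}(\T_g).
\end{equation}
Let $\kappa\in\HH_c^{3g-1}(\T_g)$ be the image of a generator~$\mu$ of $\HH_c^{2g}(Z_{g-1})\cong\Z$.

\subsection{The classes in lower degrees}
Put $\omega=\sum_j a_j\wedge b_j$, and write $T_{\alpha}$ for the Dehn twist about a curve~$\alpha$.

\begin{fact}[{Johnson~\cite{Joh80}; see~\cite[Section~6.6]{FaMa12}}]\label{fact_Johnson}
For $g\ge 3$, there is a $\Mod(S_g)$-equivariant homomorphism $J\colon\I_g\to(\Lambda^3H)/(\omega\wedge H)$ with the following property. Suppose that disjoint non-separating simple closed curves $\alpha$ and~$\alpha'$ together bound a subsurface of genus~$s$ that carries the classes $a_1,b_1,\ldots,a_s,b_s$. Then
$$
J\bigl(T_{\alpha}T_{\alpha'}^{-1}\bigr)=\pm(a_1\wedge b_1+\cdots+a_s\wedge b_s)\wedge[\alpha].
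$$
\end{fact}

For $2\le j\le g-1$, consider the coefficient of $a_1\wedge b_1\wedge a_j$ minus the coefficient of $a_g\wedge b_g\wedge a_j$. This functional on~$\Lambda^3H$ vanishes on~$\omega\wedge H$. Composing it with~$J$, we get a class $\lambda_j\in\HH^1(\I_g)=\HH^1(\T_g)$. Put $\xi_0=\kappa$ and
$$
\xi_n=\kappa\smile\lambda_2\smile\cdots\smile\lambda_{n+1}\in\HH_c^{3g-1+n}(\T_g),\qquad 1\le n\le g-2.
$$
Let $G\subset\Sp(2g,\Z)$ be the stabilizer of the splitting $\Sigma_{g-1}=\{U_1,\ldots,U_g\}$.

\begin{theorem}\label{theorem_explicit}
Let $0\le n\le g-2$, and let $\gamma$ run over a set of representatives of the cosets~$\gamma G$ in~$\Sp(2g,\Z)$. Then the classes~$\gamma\xi_n$ are linearly independent over~$\Z$.
\end{theorem}

The index of~$G$ is infinite, since the symplectic transformations $b_1\mapsto b_1+ma_2$, $b_2\mapsto b_2+ma_1$ (fixing the other basis vectors) take~$U_1$ to infinitely many different subgroups. So Theorem~\ref{theorem_main} follows from Theorem~\ref{theorem_explicit} and~\eqref{eq_PD}, with $n=3g-5-k$. The central element~$-1$ acts trivially on~$\h_g$ and therefore fixes~$\kappa$. It reverses the sign of each~$\lambda_j$, since $J$ is equivariant. Hence it multiplies~$\gamma\xi_n$ by $(-1)^n=(-1)^{g+k+1}$, which gives Theorem~\ref{theorem_pm}.

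\section{Chains of slit tori}\label{section_tori}

Consider a parameter $p=(\tau,t,\theta)$, where
$$
\tau=(\tau_1,\ldots,\tau_g)\in\h_1^g,\quad
t=(t_1,\ldots,t_{g-1})\in[0,\infty)^{g-1},\quad
\theta=(\theta_2,\ldots,\theta_{g-1})\in\R^{g-2}.
$$
With the conventions $\theta_1=\theta_g=0$ and $\zeta_0=\zeta_g=0$, put
$$
w_j=\frac{1}{\Im\tau_j},\qquad
z_j^{\pm}=w_j\Bigl(\frac{\tau_j}{2}\pm\theta_j\Bigr),\qquad
\zeta_j=(w_j+w_{j+1})t_j+i\min(t_j,1).
$$
For each $j=1,\ldots,g$, stack four parallelograms $L_j$, $A_j^+$, $R_j$, $A_j^-$ in a column in~$\C$, from bottom to top. Their horizontal sides have length~$w_j$, and their lateral sides are the vectors $\zeta_{j-1}$, $z_j^+$, $\zeta_j$, $z_j^-$, respectively. Thus $A_j^{\pm}$ has height~$1/2$, while $L_j$ and~$R_j$ have height at most~$1$ and may degenerate to horizontal segments. Identifying opposite sides of the column by translations gives a flat torus~$E_j$.

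Now, for $1\le j\le g-1$, slit~$E_j$ along the lateral side of~$R_j$, slit~$E_{j+1}$ along the lateral side of~$L_{j+1}$, and glue the two slits crosswise, see Fig.~\ref{fig_tori}. Then $R_j\cup L_{j+1}$ becomes a horizontal cylinder~$C_j$ of circumference $w_j+w_{j+1}$. If $t_j=0$, the two slits are points, and we identify them to a node. The two slits in any one torus are disjoint, being separated by the cylinders~$A_j^{\pm}$. The result is a genus~$g$ curve~$X(p)$ of compact type, with one node for each vanishing~$t_j$. Its components carry flat metrics, whose only cone points are the ends of the slits of positive length.

\begin{figure}[ht]
\newcommand{\pgram}[7]{\filldraw[fill=#6] (#1,#2) -- ++(#3,0) -- ++(#4,#5) -- ++(-#3,0) -- cycle;
\node at ({#1+(#3+(#4))/2},{#2+#5/2}) {\small #7};}
\begin{tikzpicture}[scale=1.05]
\pgram{0}{0}{1.6}{0.2}{1}{white}{$A_1^+$}
\pgram{0.2}{1}{1.6}{0.7}{0.7}{blue!15}{$R_1$}
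\pgram{0.9}{1.7}{1.6}{0.2}{1}{white}{$A_1^-$}
\pgram{3.6}{0}{2}{0.7}{0.7}{blue!15}{$L_2$}
\pgram{4.3}{0.7}{2}{0.3}{1}{white}{$A_2^+$}
\pgram{4.6}{1.7}{2}{0.55}{0.55}{red!20}{$R_2$}
\pgram{5.15}{2.25}{2}{-0.3}{1}{white}{$A_2^-$}
\pgram{8}{0}{1.6}{0.55}{0.55}{red!20}{$L_3$}
\pgram{8.55}{0.55}{1.6}{0}{1}{white}{$A_3^+$}
\pgram{8.55}{1.55}{1.6}{0}{1}{white}{$A_3^-$}
\node at (0.8,-0.3) {\small $w_1$};
\node at (4.6,-0.3) {\small $w_2$};
\node at (8.8,-0.3) {\small $w_3$};
\end{tikzpicture}
\caption{The curve $X(p)$ for $g=3$ (not to scale). The top of each column is glued to its bottom. Each white parallelogram closes up to a cylinder, and so does each pair $R_j$, $L_{j+1}$.}\label{fig_tori}
\end{figure}

Let $\alpha_j^{\pm}$ be the core curve of the cylinder~$A_j^{\pm}$, oriented from left to right. We frame~$X(p)$ by taking $a_j=[\alpha_j^+]=[\alpha_j^-]$ and letting $b_j$ be the class of the broken line that runs up the $j$\textsuperscript{th} column through the midpoints of the horizontal sides. Let $\Pi(p)\in\h_g$ be the period matrix of~$X(p)$. The Jacobian of each component is indecomposable, so
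\begin{equation}\label{eq_blocks}
\text{$\Sigma(\Pi(p))$ is obtained by cutting $U_1\oplus\cdots\oplus U_g$ after each $U_j$ with $t_j=0$.}
\end{equation}
Also, since $z_j^++z_j^-=w_j\tau_j$, we have
\begin{equation}\label{eq_corner}
\Pi(\tau,0,\theta)=\diag(\tau_1,\ldots,\tau_g).
\end{equation}

Any two smooth curves in the family are related by a homeomorphism that is affine on each parallelogram. It preserves the framings, and its dilatation is close to~$1$ when the parameters are close. After identifying one of these framed curves with~$S_g$, we obtain markings, and hence a continuous map from the set where all $t_j>0$ to the Teichm\"uller space. Let $e_1,\ldots,e_g$ be the standard basis of column vectors.

\begin{lem}\label{lem_twist}
\begin{enumerate}
\item Adding $1$ to~$\theta_j$ does not change the framed curve~$X(p)$. If $X(p)$ is smooth, its marking changes by $\bigl(T_{\alpha_j^+}T_{\alpha_j^-}^{-1}\bigr)^{\pm1}$.
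\item Adding $2$ to~$\tau_j$ adds $2e_je_j^{\top}$ to~$\Pi(p)$.
\item If $t_j\ge 1$, then adding $1$ to~$t_j$ adds $(e_j+e_{j+1})(e_j+e_{j+1})^{\top}$ to~$\Pi(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
If the circumference of a horizontal cylinder is added to its lateral side, the curve stays the same and the marking changes by a Dehn twist about the core. In the framing, the class of the core is added to each~$b_l$ that crosses the cylinder. In~(1) this operation is applied to~$A_j^+$ and its inverse to~$A_j^-$. In~(2) it is applied to both $A_j^+$ and~$A_j^-$. In~(3) it is applied to~$C_j$, whose core has class $a_j+a_{j+1}$ and is crossed by $b_j$ and~$b_{j+1}$.
\end{proof}

By~(1), we may regard $\Pi$ as a map $B\to\h_g$, where
$$
B=\h_1^g\times[0,\infty)^{g-1}\times(\R/\Z)^{g-2}.
$$
For $0\le r\le g-1$, let $F_r\subset B$ be the set where $t_j=0$ for $j\le r$ and $t_j>0$ for $j>r$. The smooth curves in the family give a continuous map
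$$
f\colon F_0\approx\R^{3g-1}\times(\R/\Z)^{g-2}\to\T_g,\qquad \CP\circ f=\Pi|_{F_0}.
$$

\begin{propos}\label{propos_lambda}
We have $f^*\lambda_j=\pm[d\theta_j]$ for $2\le j\le g-1$.
\end{propos}

\begin{proof}
For $2\le l\le g-1$, the curves $\alpha_l^{\pm}$ cut~$E_l$ into two annuli with one slit in each. So in~$X(p)$ they bound a subsurface of genus~$l-1$ that carries $a_1,b_1,\ldots,a_{l-1},b_{l-1}$. By Lemma~\ref{lem_twist}(1) and Fact~\ref{fact_Johnson}, the value of~$J$ on the image of the $\theta_l$-circle is $\pm\sum_{s<l}a_s\wedge b_s\wedge a_l$. Hence the value of~$\lambda_j$ is $\pm1$ if $l=j$ and $0$ otherwise.
\end{proof}

\section{Properness of the family}\label{section_proper}

Let $\Omega=M+iN\in\h_g$ with $M$ and~$N$ real. For a class $c\in\HH^1(S_g;\R)$ with period vectors $u=(c(a_j))$ and $v=(c(b_j))$, put
$$
Q_{\Omega}(c)=u^{\top}Nu+(v-Mu)^{\top}N^{-1}(v-Mu).
$$
This is a positive definite quadratic form of determinant~$1$. Its matrix contains the blocks $N^{-1}$ and~$-N^{-1}M$, so $\Omega$ depends continuously on~$Q_{\Omega}$.

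By a \textit{closed form} on a curve we mean a $1$-form~$\eta$ of finite \textit{energy} $\int\eta\wedge{*\eta}$ that is locally the differential of a continuous piecewise smooth function. A node imposes no extra condition, since the constants of integration on its two branches can be matched. The Riemann bilinear relations and the Dirichlet principle, applied to each component, give the following (see~\cite[Chapters~II and~III]{FaKr92}).

\begin{fact}\label{fact_Dirichlet}
On a framed curve of compact type with period matrix~$\Omega$, every closed form in the class~$c$ has energy at least~$Q_{\Omega}(c)$. Equality holds for the form that is harmonic on each component.
\end{fact}

\begin{propos}\label{propos_proper}
The map $\Pi\colon B\to\h_g$ is continuous and proper.
\end{propos}

\begin{proof}
\textit{Continuity.} Let $p_m\to p$, with $\theta$ lifted to~$\R^{g-2}$. For large~$m$, every~$t_j$ that is positive at~$p$ is positive at~$p_m$. So there is a continuous map $h_m\colon X(p_m)\to X(p)$ that is affine on each parallelogram, and it preserves the framings. Let $\eta$ be the harmonic form on~$X(p)$ in a class~$c$. Then $h_m^*\eta$ is a closed form in the class~$c$, and we estimate its energy.

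On the parallelograms that are non-degenerate at~$p$, the linear part of~$h_m$ tends to the identity. So their total contribution tends to~$Q_{\Pi(p)}(c)$. Any other non-degenerate parallelogram of~$X(p_m)$ is an $R_j$ or an~$L_{j+1}$ with $t_j\to0$. The map~$h_m$ collapses it onto a horizontal circle along the direction $w_j+w_{j+1}+i$. This direction stays away from the horizontal, so the linear part of~$h_m$ is bounded. The circle contains no cone point of its component, so $\eta$ is bounded on it in the flat metric. Since the area of the parallelogram tends to zero, so does its contribution. By Fact~\ref{fact_Dirichlet},
$$
\limsup_{m\to\infty}Q_{\Pi(p_m)}(c)\le Q_{\Pi(p)}(c)\qquad\text{for all }c.
$$
Thus the forms~$Q_{\Pi(p_m)}$ are bounded, and any limit~$Q$ of a subsequence satisfies $0\le Q\le Q_{\Pi(p)}$. Both $Q$ and~$Q_{\Pi(p)}$ have determinant~$1$, so they coincide. Hence $\Pi(p_m)\to\Pi(p)$.

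\smallskip
\textit{Properness.} Let $K\subset\h_g$ be compact. Choose $\varepsilon>0$ such that $Q_{\Omega}(c)\ge\varepsilon(|u|^2+|v|^2)$ for all $\Omega\in K$ and all~$c$. Suppose that $\Pi(p)\in K$. We apply Fact~\ref{fact_Dirichlet} to two closed forms on~$X(p)$, written in the flat coordinate~$x+iy$.

The form~$dx$ has period~$w_j$ on~$a_j$. Its energy is the area of~$X(p)$, and each column has height at most~$3$. So $\varepsilon\sum w_j^2\le 3\sum w_j$. The form equal to~$2\,dy$ on~$A_j^+$ and to zero elsewhere has period~$1$ on~$b_j$ and energy~$2w_j$. So $\varepsilon\le 2w_j$. Together these give
\begin{equation}\label{eq_w}
\varepsilon/2\le w_j\le 3g/\varepsilon,\qquad j=1,\ldots,g.
\end{equation}

Let $D\subset B$ be the compact set defined by~\eqref{eq_w} and the inequalities $0\le\Re\tau_j\le 2$ and $0\le t_j\le 2$. The point~$p$ is obtained from a point $p'\in D$ by adding even integers~$2m_j$ to the~$\tau_j$ and integers $n_j\ge0$ to the~$t_j$, where $n_j=0$ unless $t_j\ge1$ at~$p'$. By Lemma~\ref{lem_twist},
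$$
\Pi(p)-\Pi(p')=\sum_{j=1}^g2m_je_je_j^{\top}+\sum_{j=1}^{g-1}n_j(e_j+e_{j+1})(e_j+e_{j+1})^{\top}.
$$
The left-hand side is bounded, since $K$ and~$\Pi(D)$ are compact. The entries $(j,j+1)$ bound the~$n_j$, and then the diagonal entries bound the~$m_j$. So the closed set $\Pi^{-1}(K)$ lies in a compact subset of~$B$.
\end{proof}

\section{Proof of Theorem~\ref{theorem_explicit}}\label{section_proof}

By~\eqref{eq_blocks} we have $\Pi^{-1}(Z_r)=F_r$ for all~$r$. In particular, Proposition~\ref{propos_proper} shows that $\CP\circ f\colon F_0\to Z_0$ is proper. Hence $f$ is proper and induces a map $f^*\colon\HH_c^*(\T_g)\to\HH_c^*(F_0)$.

\begin{propos}\label{propos_kappa}
The class $f^*\kappa$ generates $\HH_c^{3g-1}(F_0)\cong\Z$, and $f^*(\gamma\kappa)=0$ for all $\gamma\in\Sp(2g,\Z)\setminus G$.
\end{propos}

\begin{proof}
Coboundaries commute with pullback along the proper maps $\Pi\colon F_{r-1}\cup F_r\to Z_{r-1}\cup Z_r$. So, by~\eqref{eq_kappa}, the class $f^*\kappa$ is the image of~$\Pi^*\mu$ under
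$$
\HH_c^{2g}(F_{g-1})\xrightarrow{\delta}\HH_c^{2g+1}(F_{g-2})\xrightarrow{\delta}\cdots\xrightarrow{\delta}\HH_c^{3g-1}(F_0).
$$
By~\eqref{eq_corner}, the map $F_{g-1}\to Z_{g-1}$ is the projection $\h_1^g\times(\R/\Z)^{g-2}\to\h_1^g$. So $\Pi^*\mu$ generates $\HH_c^{2g}(F_{g-1})\cong\Z$. Each~$\delta$ in this chain is an isomorphism, because the space $F_{r-1}\cup F_r=F_r\times[0,\infty)$ has zero cohomology with compact supports. This proves the first assertion.

The class~$\gamma\kappa$ is given by~\eqref{eq_kappa} with $\gamma Z_r$ in place of~$Z_r$. So, in the same way, $f^*(\gamma\kappa)$ is an iterated coboundary of a class on $\Pi^{-1}(\gamma Z_{g-1})$. By~\eqref{eq_blocks}, the only splitting with $g$ summands of the form $\Sigma(\Pi(p))$ is~$\Sigma_{g-1}$. Hence this preimage is empty if $\gamma\notin G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_explicit}]
By Propositions~\ref{propos_lambda} and~\ref{propos_kappa} and the K\"unneth formula, the class
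$$
f^*\xi_n=\pm f^*\kappa\smile[d\theta_2]\smile\cdots\smile[d\theta_{n+1}]
$$
has infinite order in $\HH_c^{3g-1+n}(F_0)\cong\HH^n\bigl((\R/\Z)^{g-2}\bigr)$. If $\gamma\notin G$, then $f^*(\gamma\xi_n)=0$, since $\gamma\xi_n$ is a product with the factor~$\gamma\kappa$. Now suppose that $\sum_l c_l\gamma_l\xi_n=0$, where $c_l\in\Z$ and the cosets~$\gamma_lG$ are distinct. Applying first~$\gamma_m^{-1}$ and then~$f^*$, we get $c_mf^*\xi_n=0$. Therefore $c_m=0$ for every~$m$.
\end{proof}

\end{document}
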